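\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\gl}{\underline{\gamma}}
\newcommand{\gu}{\bar{\gamma}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Golden Rule and Wealth Condensation]{The Golden Rule and Wealth Condensation under Risk Preference Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shocks to risk aversion can lead wealthy households to save almost all of their income. We determine what this implies for capital, the interest rate, and the distribution of wealth in general equilibrium. Take the neoclassical growth model with any discount factor, and add small uninsured shocks to earnings and risk aversion, with earnings unbounded and risk aversion continuously distributed. Competitive equilibria exist, but none is stationary. In every equilibrium, along a set of dates of density one, capital converges to the golden rule and a vanishing fraction of households comes to own nearly all of it. The modified golden rule is thus overturned by arbitrarily small shocks. For shocks of any size, we obtain a ceiling on the long-run interest rate that depends only on the risk aversion process, and we characterize the limit of every convergent equilibrium.
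\end{abstract}

\maketitle

\section{Introduction}

Saving rates rise steeply with lifetime income (Dynan, Skinner, and Zeldes, 2004), and the saving of the richest households has been linked to the decline of interest rates (Mian, Straub, and Sufi, 2021). Ma, Song, and Toda (2025) propose an explanation that needs neither risky returns nor a taste for wealth. If a household may be less risk averse next period, then it consumes a vanishing fraction of its wealth as it becomes rich. Their analysis concerns one household facing given prices. It leaves open what the mechanism implies for capital, the interest rate, and inequality.

The usual way to answer such questions is to study a stationary equilibrium, as in Aiyagari (1994). We show that there may be none, and we determine what happens instead.

Our main result, Theorem~\ref{t:main}, concerns the neoclassical growth model with small idiosyncratic shocks to earnings and risk aversion. Without shocks, capital converges to the modified golden rule, at which the interest rate equals the rate of time preference. With arbitrarily small shocks, \emph{every} competitive equilibrium, from \emph{every} initial distribution of wealth, approaches the golden rule, at which the interest rate is zero. Convergence holds along a set of dates of density one. The distribution of wealth converges as well, but the mean of its limit is a small fraction of the capital stock. The rest belongs to a group whose population share tends to zero. We call this \emph{wealth condensation}. It occurs although households share the same discount factor, return, and shock process, and even if they start with equal wealth.

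Two further results hold for shocks of any size. Theorem~\ref{t:ceiling} bounds the long-run interest rate by the rate at which households reach their least risk averse state. The bound does not involve the discount factor or the technology, and it is zero when risk aversion is continuously distributed. In that case, Theorem~\ref{t:limit} shows that a convergent equilibrium has two possible limits. Either the interest rate is negative and the usual stationary market clearing condition holds, or the interest rate is zero and condensed wealth fills any gap between the demand for capital and its stationary supply.

The proofs rest on the observation that consumption is uniformly integrable along an equilibrium path even when wealth is not. In the limit, wealth that escapes to the top therefore earns interest and finances no consumption. The main difficulty is that the remaining households respond to an unknown, nonstationary path of prices. We show that cumulative returns stay in a bounded range over most long intervals of time. We then show that, as these intervals lengthen, the golden rule is the only possible limit on them.

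\subsection*{Related Literature}

Vanishing marginal propensities to consume are studied by Ma and Toda (2021, 2025) and Ma, Song, and Toda (2025). Lemma~\ref{l:rich} below is a uniform version of the two-period bound in the last paper. Toda (2026) proves that an estimated model with luxury bequests has no stationary wealth distribution and that its top wealth shares tend to one. Returns are exogenous in all of these papers.

The closest work on the aggregate outcome is Michau, Ono, and Schlegl (2023). They put wealth in the utility function as a luxury good and find that the economy moves toward golden rule capital with extreme inequality. The idea that rising inequality drives the economy to the golden rule is already in their paper. Here households value only consumption, and the outcome follows from an arbitrarily small perturbation of the standard model. We know of no earlier theorem that establishes it for all equilibria of an economy with uninsured risk.

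Stationary equilibria with constant risk aversion exist under general conditions (A\c{c}{\i}kg\"oz, 2018), and their wealth tails are no heavier than those of income (Stachurski and Toda, 2019). Return risk and random discounting can produce stationary Pareto tails (Benhabib, Bisin, and Zhu, 2015; Ma, Stachurski, and Toda, 2020). Condensation is a stronger form of concentration, and we take the term from Bouchaud and M\'ezard (2000).

Our result also resembles Ramsey's conjecture that the most patient household ends up with all capital (Becker, 1980; Becker and Foias, 1987; Mitra and Sorger, 2013). We borrow two ideas from Becker and Foias: impatient households return to zero assets, and monotonicity of capital income yields convergence. Finally, condensed wealth obeys the same equation as the rational bubble of Tirole (1985). A bubble absorbs saving and raises the interest rate to the golden rule level, whereas condensed wealth supplies saving and lowers it to that level.

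Section~\ref{s:eq} describes the economy and establishes existence. Section~\ref{s:asym} states the long-run results. The Appendix contains all proofs.

\section{Equilibrium Results}\label{s:eq}

\subsection{Problem Statement}

Fix $\alpha,\beta\in(0,1)$ and $\delta\in(0,1]$. Output plus undepreciated capital is $f(K)=K^\alpha+(1-\delta)K$. The gross return and the wage are
\[
R(K)=1-\delta+\alpha K^{\alpha-1}\quad\text{and}\quad W(K)=(1-\alpha)K^\alpha .
\]
Given a path of positive capital stocks $\{K_t\}_{t\ge0}$, write $R_t=R(K_t)$ and $W_t=W(K_t)$. The \emph{golden rule} capital stock $K_g=(\alpha/\delta)^{1/(1-\alpha)}$ solves $R(K_g)=1$.

There is a unit mass of households, and we identify cross-sectional averages with expectations. A household has initial assets $a_{-1}\ge0$, where $K_0=\EE a_{-1}\in(0,\infty)$. Its state $\{Z_t\}_{t\ge0}$ takes values in an arbitrary measurable space. This process is stationary, and it is time-homogeneous Markov with respect to $\mathcal F_t=\sigma(a_{-1},Z_0,\dots,Z_t)$. It determines risk aversion $\gamma_t=\gamma(Z_t)$ and the labor endowment $\ell_t=\ell(Z_t)>0$. The household chooses an adapted plan $\{(a_t,c_t)\}$ to solve
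\begin{align}
&\text{maximize} && \sum_{t=0}^\infty\beta^t\,\EE\,u(c_t,\gamma_t),\qquad u(c,\gamma)=\int_1^c x^{-\gamma}\,dx, \notag\\
&\text{subject to} && c_t+a_t=w_t:=R_ta_{t-1}+W_t\ell_t,\qquad a_t,c_t\ge0. \label{eq:budget}
\end{align}
Up to an additive term that does not affect choices, $u$ is the state-dependent CRRA utility of Ma, Song, and Toda (2025). We read the series as the limit superior of its partial sums. A plan is \emph{optimal} if its value is finite and no plan has a higher value. We write $\PP_z$ and $\EE_z$ for probability and expectation given $Z_0=z$.

The following assumption is maintained throughout.

\begin{assumption}\label{a:main}
The following conditions hold.
\begin{enumerate}
\item There are constants with $1\le\gl\le\gamma(z)\le\gu<\infty$ for all $z$.
\item For every $\eta>0$, we have $q(\eta):=\inf_z\PP_z\{\gamma_1<\gl+\eta\}>0$.
\item We have $\EE\ell_0=1$ and $\PP\{\ell_0>x\}>0$ for all $x$. There is a finite $H$ such that $\EE_z(\ell_1^2+\ell_1^{-2\gu})\le H$ for all $z$.
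\end{enumerate}
\end{assumption}

Condition (2) says that low risk aversion is possible next period from every state. Condition (3) allows lognormal transitory earnings shocks.

\subsection{Equilibrium: Definition and Existence}

An \emph{equilibrium} is a path of positive capital stocks together with an optimal plan such that $K_{t+1}=\EE a_t$ for all $t\ge0$. It is \emph{stationary} if $K_t$ and the law of $a_t$ do not depend on $t$.

\begin{theorem}[Existence and boundedness]\label{t:exist}
An equilibrium exists. There are constants $0<k_*<K_g<k^*<\infty$ such that every equilibrium satisfies $K_t\in[k_*,k^*]$ for all large $t$.
\end{theorem}

We do not claim uniqueness. The results below apply to every equilibrium.

\section{Asymptotic Properties of Capital and Wealth}\label{s:asym}

\subsection{A Two-Class Heuristic Example}

Suppose that workers consume their wages, while capitalists own all capital and consume nothing. Then
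\[
K_{t+1}=R(K_t)K_t=\alpha K_t^\alpha+(1-\delta)K_t,
\]
and $K_t\to K_g$. This is the familiar rule that investing all profits leads to the golden rule (Phelps, 1961).

Risk preference dynamics can create such a class of capitalists. For a very rich household, the Euler equation suggests that $c_t^{-\gamma_t}$ is roughly of order $w_t^{-\gl}$. Hence $c_t/w_t$ is negligible unless $\gamma_t$ is close to $\gl$. If that event is rare, the total wealth of the very rich grows at almost the rate of interest. Unbounded earnings ensure that some households are very rich, so a positive interest rate cannot last.

\subsection{Setups}

Let $p(\eta)=\sup_z\PP_z\{\gamma_1<\gl+\eta\}$. We call an economy \emph{diffuse} if $p(\eta)\to0$ as $\eta\downarrow0$. This holds whenever risk aversion has a bounded transition density. The \emph{survival rate} away from the lowest risk aversion is
\[
\rho=\sup_{\eta>0}\ \liminf_{n\to\infty}\Big(\inf_z\PP_z\{\gamma_1,\dots,\gamma_n\ge\gl+\eta\}\Big)^{1/n}.
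\]
Since $\rho\ge1-p(\eta)$ for every $\eta$, a diffuse economy has $\rho=1$.

An economy has \emph{risk at most $\epsilon$} if, for all $z$,
\[
\gamma(z)\le\gl+\epsilon,\qquad \EE_z(\ell_1-1)^2\le\epsilon^2,\qquad \EE_z|\ell_1^{-2\gu}-1|\le\epsilon .
\]

For $k\ge K_g$, the \emph{reference plan} $\{(a^\circ_t,c^\circ_t)\}$ at $k$ is the optimal plan of a household that starts with no assets, observes only $\{Z_t\}$, and faces the constant prices $R(k)$ and $W(k)$.

\begin{proposition}[Stationary supply of capital]\label{p:ref}
For each $k\ge K_g$, the law of $a_t^\circ$ converges weakly to a distribution $\mu_k$ with finite mean $A(k)$.
\end{proposition}

Finally, let $F_t$ be the distribution function of $a_t$ in an equilibrium. The share of capital held by the richest fraction $x\in(0,1)$ of households is
\begin{equation}\label{eq:share}
S_t(x)=1-\frac1{K_{t+1}}\int_0^{1-x}F_t^{-1}(y)\,dy .
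\end{equation}

\subsection{A Ceiling on the Interest Rate}\label{ss:ceiling}

\begin{theorem}[Interest rate ceiling]\label{t:ceiling}
In every equilibrium and for every $g\in(0,\rho)$,
\[
\sup_{s\le t}\ g^{t-s}R_{s+1}\cdots R_t<\infty .
\]
Consequently,
\[
\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\log R_t\le-\log\rho .
\]
In particular, a diffuse economy has no stationary equilibrium with $R>1$.
\end{theorem}

With constant risk aversion, $\rho=0$ and the theorem is silent. The relevant bound on a stationary return is then $1/\beta$. Risk preference dynamics add the bound $1/\rho$, which applies however impatient households are.

\subsection{Limits of Equilibria under Shocks of Any Size}\label{ss:limit}

\begin{theorem}[Limits of convergent equilibria]\label{t:limit}
Suppose the economy is diffuse and $K_t\to k$ in an equilibrium. Then
\[
R(k)\le1,\qquad A(k)\le k,\qquad (1-R(k))(k-A(k))=0 .
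\]
Moreover, the law of $a_t$ converges weakly to $\mu_k$, and
\[
\lim_{x\downarrow0}\lim_{t\to\infty}S_t(x)=1-A(k)/k .
\]
\end{theorem}

Suppose that $A(k)<k$ for all $k\ge K_g$, so that stationary saving cannot meet the demand for capital at any nonpositive interest rate. Then there is no stationary equilibrium, and every convergent equilibrium tends to the golden rule with a positive share of condensed wealth.

\subsection{The Golden Rule Turnpike}\label{ss:main}

Our main result makes no assumption about convergence.

\begin{theorem}[Golden rule turnpike and wealth condensation]\label{t:main}
There is an $\epsilon_0>0$, depending only on $(\alpha,\beta,\delta,\gu)$, with the following property. For every diffuse economy with risk at most $\epsilon\le\epsilon_0$ and every equilibrium of that economy, there is a set of dates $\mathcal T$ of density one such that, as $t\to\infty$ in $\mathcal T$:
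\begin{enumerate}
\item $K_t\to K_g$ and $R_t\to1$.
\item $a_t-a^\circ_t\to0$ in probability, where $a^\circ$ is the reference plan at $K_g$. Hence the law of $a_t$ converges weakly to $\mu_{K_g}$.
\item Top wealth shares satisfy
\[
\lim_{x\downarrow0}\ \lim_{t\to\infty,\,t\in\mathcal T}S_t(x)=1-\frac{A(K_g)}{K_g}\ \ge\ 1-\frac{3\delta(1-\alpha)}{\alpha}\,\epsilon\ >\ 0 .
\]
\end{enumerate}
In particular, the economy has no stationary equilibrium.
\end{theorem}

Density one means that $|\mathcal T\cap[0,T]|/T\to1$. Because capital is bounded, part (1) is equivalent to $T^{-1}\sum_{t\le T}|K_t-K_g|\to0$.

\begin{remark}
Without shocks and with equal initial wealth, the economy is the optimal growth model, in which $R_t\to1/\beta$ (Cass, 1965). The long run is therefore discontinuous at zero risk. With $\alpha=0.36$, $\delta=0.08$, and $\beta=0.96$, the interest rate drops from $4.2\%$ to zero, and the capital--output ratio rises from $2.96$ to $4.5$. The condensed share of wealth tends to one as the shocks vanish.
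\end{remark}

\begin{remark}
The theorem does not exclude departures from the golden rule on a set of dates of density zero. It gives neither a value for $\epsilon_0$ nor a speed of convergence. We expect the transition to be very slow when risk is small, since it begins with rare earnings draws. Whether equilibria converge under large shocks remains open.
\end{remark}

Quantitative work replaces risk aversion by a finite Markov chain, which is never diffuse. The conclusion survives approximately on fine grids. Call a sequence of economies \emph{asymptotically diffuse} if
\[
\liminf_{n\to\infty}q_n(\eta)>0\ \text{ for all }\eta>0,\qquad\text{and}\qquad \lim_{\eta\downarrow0}\limsup_{n\to\infty}p_n(\eta)=0 .
\]

\begin{proposition}[Fine discretizations]\label{p:grid}
Take an asymptotically diffuse sequence of economies with common $(\alpha,\beta,\delta,\gu)$ and risk at most $\epsilon\le\epsilon_0$, and an equilibrium of each. There are sets of dates $\mathcal T_n$, with lower densities tending to one, such that $\sup_{t\in\mathcal T_n}|K^n_t-K_g|\to0$ and
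\[
\liminf_{n\to\infty}\ \inf_{t\in\mathcal T_n}S^n_t(x)\ge1-\frac{3\delta(1-\alpha)}{\alpha}\,\epsilon\qquad\text{for every }x\in(0,1).
\]
\end{proposition}

\subsection{Examples}

\begin{example}[Autoregressive risk aversion]\label{ex:ar}
Given $\gamma_t$, draw $\gamma_{t+1}$ from a Gaussian AR(1) transition conditioned to lie in $[\gl,\gl+\epsilon]$. Independently, let $\log\ell_t$ be the sum of a finite Markov chain and an i.i.d.\ Gaussian shock, normalized so that $\EE\ell_t=1$. Start both processes from stationary laws. The transition density of $\gamma_t$ is bounded above and away from zero, so Assumption~\ref{a:main} holds and the economy is diffuse. Its risk is at most $\epsilon$ if the range of the chain and the variance of the earnings shock are small enough.
\end{example}

\begin{example}[Finite chains]
Let $\gamma_t$ be a finite Markov chain with positive transition probabilities, independent of earnings. Then $\rho$ is the spectral radius of its transition matrix with the row and column of the lowest state removed. For the three-state chain in Section~4.2 of Ma, Song, and Toda (2025), $\rho\approx0.972$. If that chain is combined with lognormal earnings, Theorem~\ref{t:ceiling} caps the long-run interest rate at $2.9\%$, whatever the discount factor.
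\end{example}

\begin{example}[Grid refinement]
In Example~\ref{ex:ar}, round each draw of risk aversion to the nearest of $n$ equally spaced points, including the endpoints. The resulting sequence of economies is asymptotically diffuse. If risk is small, Proposition~\ref{p:grid} shows that any stationary equilibria of these economies approach the golden rule as $n\to\infty$.
\end{example}

\appendix

\section{Preliminaries}

We write $\EE_t$ and $\PP_t$ for conditioning on $\mathcal F_t$, and set
\[
m_t=c_t^{-\gamma_t}\qquad\text{and}\qquad D_t=R_0R_1\cdots R_t .
\]
Unless stated otherwise, $C$ is a positive constant that depends only on $(\alpha,\beta,\delta,\gu,H)$ and the bounds on capital. It may change from line to line. The first lemma uses only $1\le\gamma_t\le\gu$ and the moment bound $H$, so it also applies without shocks.

\begin{lemma}\label{l:house}
Let $0<k_0\le k_1<\infty$.
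\begin{enumerate}
\item Every optimal plan satisfies $c_t>0$ and
\begin{equation}\label{eq:euler}
m_t\ge\beta R_{t+1}\EE_tm_{t+1}.
\end{equation}
\item Suppose $K_v\in[k_0,k_1]$ for all $v\ge t$. Then equality holds in \eqref{eq:euler} on $\{a_t>0\}$, and
\begin{equation}\label{eq:mbound}
m_t\le C(1+\ell_t^{-\gu}).
\end{equation}
For each $x$ there is an $M$, depending only on $x$ and the same data as $C$, such that $c_t\ge x$ whenever $w_t>M$.
\item For each capital path in $[k_0,k_1]$ there is a unique optimal plan. Its mean $\EE a_t$ is continuous in $(K_1,K_2,\dots)$ for the product topology.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consumption is positive because $u(0,\gamma)=-\infty$. Take an event in $\mathcal F_t$ on which $c_t$ is bounded away from zero. On this event, save a further amount $\theta$ and consume the proceeds at $t+1$. Divide the change in utility by $\theta$ and let $\theta\downarrow0$. Monotone convergence gives \eqref{eq:euler}.

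(2) On an event in $\mathcal F_t$, mix the optimal plan with the plan that saves nothing from date $t$ on, giving the latter weight $\theta$. Optimality and concavity imply
\[
\frac{u(c_t+\theta a_t,\gamma_t)-u(c_t,\gamma_t)}{\theta}\le\sum_{v>t}\beta^{v-t}\,\EE_t\big[u(c_v,\gamma_v)-u(W_v\ell_v,\gamma_v)\big].
\]
We have $-c^{-\gu}\le u(c,\gamma)\le\log c$ and $\EE_tc_v\le C^{v-t}(1+a_t)$. Letting $\theta\downarrow0$ gives $m_ta_t\le C(1+\log(1+a_t))$. Since either $c_t\ge w_t/2$ or $a_t\ge w_t/2$,
\[
m_t\le\max\Big\{(w_t/2)^{-\gamma_t},\ C\,\frac{1+\log(1+w_t)}{w_t}\Big\}.
\]
Together with $w_t\ge W(k_0)\ell_t$, this proves \eqref{eq:mbound} and the existence of $M$. Applied at $t+1$, it shows that $c_{t+1}$ is bounded away from zero on $\{a_t\ge1/n\}$. On this event the perturbation in (1) can be reversed, which gives equality in \eqref{eq:euler}.

(3) In this part constants may also depend on $K_0$. Every plan satisfies $0\le a_t,c_t\le C^{t+1}(a_{-1}+\ell_0+\dots+\ell_t)$. By the Dunford--Pettis theorem, any sequence of plans has a subsequence that converges weakly in $L^1$ at each date. If the corresponding capital paths converge, the limit is feasible for the limit path.

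The map $c\mapsto\EE u(c,\gamma_t)$ is concave and, by Fatou's lemma, upper semicontinuous on $L^1_+$. It is therefore weakly upper semicontinuous. Since $\EE u(c_t,\gamma_t)\le C(1+t)$, lifetime utility is upper semicontinuous along the subsequences above. Saving nothing has finite value, so an optimal plan exists. It is unique by strict concavity.

Now let $K^n\to K$ coordinatewise, and let $(a,c)$ be optimal for $K$. Under $K^n$, save the fraction $a_t/w_t$ of cash at dates $t\le T$, and nothing afterwards. Consumption is at least $\theta_nc_t$ for $t\le T$, for constants $\theta_n\to1$, and at least $W(k_0)\ell_t$ for $t>T$. Note that $u(\theta c,\gamma)=\theta^{1-\gamma}u(c,\gamma)+u(\theta,\gamma)$. Letting $n\to\infty$ and then $T\to\infty$, we see that the limit inferior of the optimal values under $K^n$ is at least the optimal value under $K$. Hence every weak limit of the optimal plans is $(a,c)$, and their means converge.
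\end{proof}

\begin{lemma}\label{l:rich}
Suppose $K_{t+1}\in[k_0,k_1]$, and let $\eta,\zeta\in(0,1)$. Under an optimal plan, $a_t\to\infty$ uniformly as $w_t\to\infty$. Moreover, there is an $N$ such that
\[
c_t\le\zeta w_t\qquad\text{whenever }w_t\ge N\text{ and }\gamma_t\ge\gl+\eta .
\]
The number $N$ depends only on $\eta$, $\zeta$, a lower bound for $q(\eta/2)$, and the same data as $C$.
\end{lemma}

\begin{proof}
Write $q=q(\eta/2)$. With conditional probability at least $q/2$, we have both $\gamma_{t+1}<\gl+\eta/2$ and $\ell_{t+1}\le(2H/q)^{1/2}$. On this event $c_{t+1}\le C_q(1+a_t)$ for a constant $C_q\ge1$. By \eqref{eq:euler},
\[
c_t^{\gamma_t}\le C_q'(1+a_t)^{\gl+\eta/2}
\]
for another constant $C_q'$. Both claims follow, since $w_t=c_t+a_t$.
\end{proof}

Choose $\epsilon>0$ with $\sup_z\EE_z(\ell_1-1)^2\le\epsilon^2$. In an economy with risk at most $\epsilon$ we use that number, and otherwise we use $(H+1)^{1/2}$. Define
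\[
Q_t=\max_{-1\le s\le t}\ \sum_{v=s+1}^t\big(|\ell_v-1|-2\epsilon\big).
\]
The next bound follows the queueing arguments of Kingman (1962) and Loynes (1962).

\begin{lemma}\label{l:queue}
We have $\EE Q_t\le3\epsilon$ for all $t$.
\end{lemma}

\begin{proof}
We have $Q_{-1}=0$ and $Q_t=(Q_{t-1}+|\ell_t-1|-2\epsilon)^+$. Squaring gives
\[
\EE Q_t^2\le\EE Q_{t-1}^2-2\epsilon\,\EE Q_{t-1}+5\epsilon^2 .
\]
Summing over $t$ shows that the time averages of $\EE Q_t$ are at most $5\epsilon/2$. By stationarity, $\EE Q_t$ is nondecreasing in $t$. The claim follows.
\end{proof}

\section{Proof of Section~\ref{s:eq} Results}

Let $\eta_0=(1-\alpha)/(2\alpha)$.

\begin{lemma}\label{l:lower}
There is a $k_*\in(0,K_g)$, depending only on $(\alpha,\beta,\delta,\gu,H)$ and $q(\eta_0)$, with the following property. If an optimal plan satisfies $\EE a_t\le K_{t+1}$, then $K_{t+1}>\min\{2K_t,k_*\}$.
\end{lemma}

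\begin{proof}
Here constants depend only on the listed quantities. Write $q=q(\eta_0)$ and $k=K_{t+1}$, and suppose that $k\le2K_t$ and $k$ is small. Define $l>0$ by $l^{2\gu}H=q/3$. By Markov's inequality, the event
\[
\{\gamma_t<\gl+\eta_0,\ \ \ell_t\ge l,\ \ a_t\le3k/q\}
\]
has probability at least $q/3$. On it, $c_t\ge lW(k/2)-3k/q\ge k^\alpha/C$, so $m_t\le Ck^{-\alpha(\gl+\eta_0)}$. On the same event $\EE_tw_{t+1}\le Ck^\alpha$. Hence $c_{t+1}\le2Ck^\alpha\le1$ with conditional probability at least $1/2$, and so $\EE_tm_{t+1}\ge k^{-\alpha\gl}/C$. Since $R_{t+1}\ge\alpha k^{\alpha-1}$, inequality \eqref{eq:euler} gives $k^{1-\alpha-\alpha\eta_0}\ge1/C$. The exponent equals $(1-\alpha)/2$, so $k$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Let $k^*=2\delta^{-1/(1-\alpha)}$. In equilibrium $K_{t+1}\le\EE w_t=f(K_t)$, and the iterates of $f$ converge to $k^*/2$. Together with Lemma~\ref{l:lower}, this proves the bounds.

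For existence, let $k_0=\min\{K_0,k_*\}$ and $k_1=\max\{K_0,k^*\}$. Map each path $(K_{t+1})_{t\ge0}$ in $[k_0,k_1]$ to the path whose terms are the projections of $\EE a_t$ onto $[k_0,k_1]$. By Lemma~\ref{l:house}(3) and the Schauder--Tychonoff theorem, this map has a fixed point.

At the fixed point, suppose $\EE a_{t-1}=K_t$, as holds for $t=0$. Then $\EE a_t\le f(K_t)\le k_1$, so $K_{t+1}=\max\{k_0,\EE a_t\}$. Lemma~\ref{l:lower} gives $K_{t+1}>k_0$, and hence $K_{t+1}=\EE a_t$. By induction, the fixed point is an equilibrium.
\end{proof}

From now on, $t_0$ is the first date from which capital stays in $[k_*,k^*]$. For $t\ge t_0$, the means of $w_t$, $a_t$, and $c_t$ are at most $k^*$.

\section{Proof of Section~\ref{ss:ceiling} Results}

\begin{proof}[Proof of Theorem~\ref{t:ceiling}]
By Theorem~\ref{t:exist}, the whole capital path lies in a compact subset of $(0,\infty)$. Since $g<\rho$, there are $\eta,\zeta\in(0,1)$ and $b>0$ such that $g<1-\zeta$ and
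\[
\inf_z\PP_z\{\gamma_1,\dots,\gamma_n\ge\gl+\eta\}\ge b\Big(\frac g{1-\zeta}\Big)^n\qquad\text{for all }n\ge0 .
\]
Take $N$ from Lemma~\ref{l:rich}. By the first claim of that lemma, $R_va_{v-1}\ge N$ whenever $\ell_{v-1}$ exceeds a fixed level. Earnings are stationary and unbounded, so $\PP\{R_va_{v-1}\ge N\}\ge\pi$ for some $\pi>0$ and all $v\ge1$.

Fix $1\le s\le t$, and let $v$ minimize $g^vD_v$ over $[s,t]$. Consider the event
\[
E=\{R_va_{v-1}\ge N\ \text{ and }\ \gamma_v,\dots,\gamma_{t-1}\ge\gl+\eta\}.
\]
It has probability at least $\pi b\,(g/(1-\zeta))^{t-v}$. On $E$, Lemma~\ref{l:rich} and induction give
\[
w_j\ge N(1-\zeta)^{j-v}D_j/D_v\ge N\qquad\text{for }v\le j\le t,
\]
where the second inequality holds by the choice of $v$. Therefore
\[
f(K_t)=\EE w_t\ge\pi bN\,g^{t-v}D_t/D_v\ge\pi bN\,g^{t-s}D_t/D_s .
\]
The left side is bounded. Including $s=0$ changes only the bound. The other claims follow by letting $g\uparrow\rho$.
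\end{proof}

\section{Proofs of Section~\ref{ss:limit} Results}

We first compare households that face similar prices. We then study limits of equilibria around late dates.

Fix $k\ge K_g$. Prices are \emph{$\eta$-close to $k$} on an interval of dates if there are deflators $d_v>0$ such that, on that interval,
\[
d_v/d_{v-1}=R_v/R(k),\qquad|\log d_v|\le\eta,\qquad|\log(W_v/W(k))|\le\eta .
\]
Set $\tilde a_v=a_v/d_v$, $\tilde c_v=c_v/d_v$, $\tilde y_v=W_v\ell_v/d_v$, and $\tilde m_v=d_vm_v$. The budget constraint and the Euler condition become
\begin{equation}\label{eq:deflated}
\tilde a_v=R(k)\tilde a_{v-1}+\tilde y_v-\tilde c_v,\qquad \tilde m_v\ge\beta R(k)\,\EE_v\tilde m_{v+1},
\end{equation}
with equality in the second relation when $\tilde a_v>0$.

\begin{lemma}\label{l:compare}
Consider two plans driven by the same shocks, the second marked by primes. Suppose each faces prices that are $\eta$-close to $k$ on $[t,t+h]$, where $\eta\in[0,1]$ and $h\ge1$, and each satisfies \eqref{eq:mbound} and \eqref{eq:deflated}. Let $\kappa=e^{6\gu\eta}$. Then
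\begin{align}
\tilde a_t>\tilde a'_t\ &\Longrightarrow\ \tilde m_t\le\kappa\tilde m_t'+C\beta^h,\label{eq:comp1}\\
\tilde m_t\le\kappa\tilde m'_t\ &\Longrightarrow\ \tilde c_t'\le e^{8\gu\eta}\,\tilde c_t.\label{eq:comp2}
\end{align}
\end{lemma}

\begin{proof}
Since $\tilde m_v=d_v^{1-\gamma_v}\tilde c_v^{-\gamma_v}$ and $\gamma_v\ge1$,
\[
\big|\log(\tilde c_v/\tilde c'_v)+\gamma_v^{-1}\log(\tilde m_v/\tilde m'_v)\big|\le2\eta .
\]
This proves \eqref{eq:comp2}. With $\theta=e^{-4\eta}$, it also shows that $\tilde m_v>\kappa\tilde m'_v$ implies $\tilde c_v<\theta\tilde c_v'$. Note that $\tilde y_v\ge\theta\tilde y'_v$. Define
\[
G_v=\mathbf 1\{\tilde a_v>\theta\tilde a'_v\}\,(\tilde m_v-\kappa\tilde m_v')^+ .
\]
Suppose $\tilde a_v>\theta\tilde a_v'$. Then $\tilde a_v>0$, so \eqref{eq:deflated} and $R(k)\le1$ give
\[
\tilde m_v-\kappa\tilde m'_v\le\beta\,\EE_v(\tilde m_{v+1}-\kappa\tilde m'_{v+1})^+ .
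\]
Where the last integrand is positive, $\tilde c_{v+1}<\theta\tilde c_{v+1}'$, and the budget constraints give $\tilde a_{v+1}>\theta\tilde a'_{v+1}$. Hence $G_v\le\beta\EE_vG_{v+1}$. By iteration, $G_t\le\beta^h\EE_t\tilde m_{t+h}\le C\beta^h$, which implies \eqref{eq:comp1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ref}]
By the Markov property, the reference plan satisfies its Euler condition with respect to $\mathcal F_t$. Let $a'$ be the reference plan started at date $1$, with $a'_0=0$. By stationarity, $a'_t$ has the law of $a^\circ_{t-1}$.

Apply Lemma~\ref{l:compare} with $\eta=0$ and $h\to\infty$. It shows that whichever plan saves strictly more consumes weakly more. Hence $(a'_t-a_t^\circ)^+$ and $(a^\circ_t-a_t')^+$ are both nonincreasing. Thus $a'_t\le a^\circ_t$, with equality from the first date at which $a^\circ$ is zero. The laws of $a_t^\circ$ therefore increase stochastically. For later use, we note that their total variation distance satisfies
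\begin{equation}\label{eq:tv}
d_{TV}(a^\circ_t,a^\circ_{t-1})\le\PP\{a^\circ_0,\dots,a^\circ_t>0\}.
\end{equation}
Take $M$ from Lemma~\ref{l:house}(2) with $x=(1+2\epsilon)W(k)$. At each date, either $a_t^\circ\le M$ or $a^\circ_t\le a^\circ_{t-1}+W(k)(\ell_t-1-2\epsilon)$. Hence $a^\circ_t\le M+W(k)Q_t$, and the means are bounded by Lemma~\ref{l:queue}.
\end{proof}

A \emph{window sequence} consists of equilibria indexed by $n$ and dates $t_n$ with $t_n-t_0^n\to\infty$. The economies may differ, but they share $(\alpha,\beta,\delta,\gu,H,k_*,k^*)$. Fix $k\in[K_g,k^*]$, attach to each economy its reference plan at $k$, and let
\[
X_t=(K_t,\ a_t,\ c_t,\ a_t^\circ,\ c_t^\circ,\ \gamma_t,\ \ell_t,\ Q_t).
\]
For $t\ge t_0$, these coordinates and the reciprocals of $c_t$, $c_t^\circ$, and $\ell_t$ have uniformly bounded means. Along a subsequence, $(X^n_{t_n+j})_j$ therefore converges in finite-dimensional distributions to a process $(X_j)_{j\in\mathbb Z}$, with positive consumption and deterministic $K_j$. We call this process a \emph{window limit}.

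In a window limit, we define $D_j$ by $D_0=1$ and $D_j/D_{j-1}=R_j$. We pass pathwise relations to the limit using Skorokhod's representation theorem. In particular, the budget constraints hold, $\sum_{v=s+1}^j(|\ell_v-1|-2\epsilon)\le Q_j$ for $s\le j$ when $\epsilon$ is common to the sequence, and $\EE Q_j\le3\epsilon$. Define
\[
A_j=\EE a_{j-1}\qquad\text{and}\qquad B_j=K_j-A_j .
\]
By Fatou's lemma, $B_j\ge0$. This is the condensed wealth.

\begin{lemma}\label{l:cond}
If the economies in a window sequence are asymptotically diffuse, then every window limit satisfies $B_{j+1}=R_jB_j$ for all $j$.
\end{lemma}

\begin{proof}
Fix $\eta,\zeta\in(0,1)$ and let $t=t_n+j$. Lemma~\ref{l:rich} provides a single $N$ such that, for all large $n$,
\[
c_t\le N+\zeta w_t+w_t\mathbf 1\{\gamma_t<\gl+\eta\}.
\]
The last term has mean at most $R_tK_tp_n(\eta)+W_t(Hp_n(\eta))^{1/2}$. Hence $\limsup_n\EE(c_t-N)^+$ can be made arbitrarily small, and so $\EE c^n_{t_n+j}\to\EE c_j$. The bound on second moments gives $\EE\ell_j=1$. Taking expectations in \eqref{eq:budget} before and after the limit yields
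\[
K_{j+1}=R_jK_j+W_j-\EE c_j\qquad\text{and}\qquad A_{j+1}=R_jA_j+W_j-\EE c_j .
\]
Subtracting proves the claim.
\end{proof}

\begin{lemma}\label{l:return}
Suppose capital stays in a compact subset of $(0,\infty)$ and $\beta R_t\le\beta'<1$ for all large $t$. If an optimal plan satisfies $\sup_t\EE w_t<\infty$, then
\[
\lim_{L\to\infty}\limsup_{t\to\infty}\PP\{a_{t-L},\dots,a_t>0\}=0 .
\]
\end{lemma}

\begin{proof}
Fix $N\ge1$ and a large date $v$. Let $\tau$ be the first date from $v$ on at which assets are zero. On $\{w_v\le N,\ a_v>0\}$, iterate the Euler equation up to $\min\{\tau,v+h\}$. By \eqref{eq:mbound} and the Cauchy--Schwarz inequality,
\[
N^{-\gu}\le m_v\le\sum_{i=1}^{h-1}\EE_v\big[m_{v+i}\mathbf 1\{\tau=v+i\}\big]+C(\beta')^h\le Ch\,\PP_v\{\tau<v+h\}^{1/2}+C(\beta')^h .
\]
Hence there are $h$ and $\pi>0$ such that $\PP_v\{\tau<v+h\}\ge\pi$ on $\{w_v\le N\}$.

Consider $2J$ consecutive blocks of $h$ dates. By Markov's inequality, the probability that more than $J$ blocks begin with $w>N$ is at most $2\sup_t\EE w_t/N$. The probability that at least $J$ blocks begin with $w\le N$ and assets never reach zero is at most $(1-\pi)^J$. Let $J\to\infty$ and then $N\to\infty$.
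\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Theorem~\ref{t:ceiling} gives $R(k)\le1$. Take any window limit of the equilibrium, with the reference plan at $k$. For any $\eta>0$ and $h$, prices are $\eta$-close to $k$ on $[t,t+h]$, with $d_t=1$, when $t$ is large. By Lemma~\ref{l:compare}, in the limit $a_j>a_j^\circ$ implies $c_j\ge c_j^\circ$. Hence $(a_j-a^\circ_j)^+$ is nonincreasing in $j$.

By Lemma~\ref{l:return} and the portmanteau theorem, almost surely $a_j=0$ for infinitely many negative $j$. Thus $a_j\le a_j^\circ$ for all $j$. The symmetric argument gives $a_j=a^\circ_j$. Since the window limit was arbitrary, the law of $a_t$ converges to $\mu_k$.

It follows that $B_j=k-A(k)\ge0$ for all $j$, and Lemma~\ref{l:cond} gives $(1-R(k))(k-A(k))=0$. Finally, by bounded convergence, the integral in \eqref{eq:share} converges to the corresponding integral for $\mu_k$. The latter tends to $A(k)$ as $x\downarrow0$.
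\end{proof}

\section{Proofs of Section~\ref{ss:main} Results}

Fix $(\alpha,\beta,\delta,\gu)$. All economies in this section have risk at most some $\epsilon<\min\{1,\eta_0\}$. We may then take $H=6$, and $q(\eta_0)=1$. Hence $k_*$, $k^*$, and the constants $C$ depend only on $(\alpha,\beta,\delta,\gu)$. Reference plans are taken at $K_g$. Write
\[
W_g=W(K_g),\qquad\bar W=W(k^*),\qquad\underline R=R(k^*)<1 .
\]
Take $M$ from Lemma~\ref{l:house}(2) so that $c_t\ge2\bar W$ whenever $t\ge t_0$ and $w_t>M$.

The proof has three stages. We first show that cumulative returns never fall far, which together with Theorem~\ref{t:ceiling} bounds their variation on most long intervals. We next show that limits on such intervals are near the golden rule. Finally, we show that they equal it.

\begin{lemma}\label{l:wealth}
Let $t_0\le s<t$. Suppose $\theta\le D_t/D_v\le\Gamma$ for all $v\in[s,t]$, and $4\epsilon\Gamma\le\theta$. Then
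\[
a_t\le\max\Big\{\Gamma M,\ \frac{D_t}{D_s}a_s-\frac{\theta\bar W}2(t-s)\Big\}+\Gamma\bar WQ_t .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the last date in $(s,t]$ with $w_\sigma\le M$, and let $\sigma=s$ if there is none. Then
\[
a_t=\frac{D_t}{D_\sigma}a_\sigma+\sum_{v=\sigma+1}^t\frac{D_t}{D_v}(W_v\ell_v-c_v).
\]
Since $c_v\ge2\bar W$, each summand is at most
\[
\bar W(\Gamma|\ell_v-1|-\theta)\le\Gamma\bar W(|\ell_v-1|-2\epsilon)-\theta\bar W/2 .
\]
The cases $\sigma>s$ and $\sigma=s$ give the two entries of the maximum.
\end{proof}

\begin{lemma}\label{l:det}
Consider a window limit of economies whose risk tends to zero, and suppose $\inf_{j\le0}D_j>0$. Then the sequence $(a_j,c_j)$ is deterministic, $\inf_jc_j>0$, and $a_j=0$ for infinitely many negative $j$. Moreover, there is a constant $\gamma\ge1$ such that $c_{j+1}=(\beta R_{j+1})^{1/\gamma}c_j$ whenever $a_j>0$.
\end{lemma}

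\begin{proof}
\textbf{Step 1.} We pass to the limit in the Euler condition. In the limit, $\ell_j=1$ and $\gamma_j$ is a constant $\gamma$. By \eqref{eq:mbound}, $m_j\le C$, and marginal utilities along the sequence are uniformly integrable. Let $\mathcal G_j=\sigma(a_v,c_v:v\le j)$ and
\[
\xi_j=m_j-\beta R_{j+1}\EE[m_{j+1}\mid\mathcal G_j].
\]
Testing \eqref{eq:euler} against bounded, continuous, nonnegative functions of finitely many current and past coordinates gives $\xi_j\ge0$. Testing the equality against $\min\{a_j,1\}$ gives $\xi_ja_j=0$.

\textbf{Step 2.} We show that households follow deterministic optimal plans. Fix $i$. Let $(a'_j,c'_j)_{j>i}$ be the optimal plan without shocks at the limit prices, starting from assets $a_i$. The objective is supermodular in the asset path, the constraints define a lattice, and the optimum is unique. Hence $a_j'$ is nondecreasing in $a_i$ (Topkis, 1978), and in particular it is measurable. Concavity and summation by parts give
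\begin{align*}
\sum_{j=i+1}^T\beta^j\,\EE[u(c_j',\gamma)-u(c_j,\gamma)]
&\le-\sum_{j=i+1}^{T-1}\beta^j\,\EE[\xi_j(a'_j-a_j)]+\beta^T\EE[m_T(a_T-a'_T)]\\
&\le C\beta^T .
\end{align*}
Let $T\to\infty$. Each realized path $(a_j,c_j)_{j>i}$ is itself a feasible deterministic plan, so it yields no more utility than $(a',c')$. It must therefore be optimal almost surely, and by uniqueness it equals $(a',c')$. In particular, the Euler equation holds path by path, and $a_j\le\max\{M,R_ja_{j-1}\}$.

\textbf{Step 3.} We bound assets. If $a_v>0$ for all $v\le j$, then $m_v=\beta^{j-v}(D_j/D_v)m_j\to0$ as $v\to-\infty$, so $c_v\to\infty$. Since $\EE c_v\le k^*$, Fatou's lemma shows that this event has probability zero. Iterating the last inequality of Step 2 from a date with zero assets gives
\[
a_j\le M\sup_{v\le j}D_j/D_v .
\]
Let $J=\{j:D_j\le2\inf_{v\le j}D_v\}$. This set is unbounded below, and $a_j\le2M$ for $j\in J$.

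\textbf{Step 4.} We find dates at which all households have zero assets. Fix $i$, take $j\in J$ with $j<i$, and consider the deterministic optimal plan from assets $2M$ at date $j$. If its assets are positive at all dates in $(j,i]$, then its marginal utilities satisfy
\[
m_{i+1}=\beta^{-(i-j)}(D_{j+1}/D_{i+1})\,m_{j+1},\qquad m_{j+1}\ge1/C .
\]
For $j$ negative enough, this contradicts $m_{i+1}\le C$. So this plan reaches zero at some date $v\le i$. By Step 3 and monotonicity, $a_v=0$ almost surely. By Step 2, the process is deterministic after $v$. Since $i$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{l:draw}
There are $\epsilon_1>0$ and $\Lambda_0<\infty$ such that every equilibrium of every economy with risk at most $\epsilon_1$ satisfies $\log D_t\ge\log D_s-\Lambda_0$ for all $t\ge s\ge t_0$.
\end{lemma}

\begin{proof}
Suppose not. Then for each large $n$ there are an equilibrium with risk at most $n^{-2}$ and dates $t_0^n\le s_n<t_n$ such that $D_{s_n}\ge nD_{t_n}$. Choose these dates with $t_n-s_n$ minimal. Then
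\[
D_{t_n}\le D_v\le D_{s_n}\le nD_{t_n}/\underline R\qquad\text{for }s_n\le v\le t_n .
\]
Since $R_v\ge\underline R$, we have $t_n-s_n\to\infty$. A window limit around $t_n$ satisfies $D_j\ge1$ for $j\le0$. By Lemma~\ref{l:det}, there is a $j<0$ such that $a_t\to0$ in probability along the subsequence, where $t=t_n+j$.

Apply Lemma~\ref{l:wealth} with $s=s_n$, $\Gamma=\underline R^{\,j}$, and $\theta=\underline R/n$. Its hypotheses hold for large $n$, and $D_t/D_{s_n}\le\Gamma/n$. Hence
\[
\EE(a_t-\Gamma M)^+\le\Gamma k^*/n+3\Gamma\bar W/n^2\to0 .
\]
It follows that $K_{t+1}=\EE a_t\to0$, which contradicts $K_{t+1}\ge k_*$.
\end{proof}

Let $\Lambda=\Lambda_0+1$. Call a date $t$ \emph{$h$-flat} if $t-h\ge t_0$ and $|\log(D_v/D_{v'})|\le\Lambda$ for all $v,v'\in[t-h,t+h]$.

\begin{lemma}\label{l:flat}
If risk is at most $\epsilon_1$, then the set of dates that are not $h$-flat has upper density at most $-2h\log\rho$.
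\end{lemma}

\begin{proof}
Let $L_t=\max_{t_0\le s\le t}\log D_s$. By Lemma~\ref{l:draw}, $L_t-\Lambda_0\le\log D_t\le L_t$. Hence a date $t\ge t_0+h$ is $h$-flat unless $L_{t+h}-L_{t-h}>1$. These increments are nonnegative, and their sum over $t\le T$ is at most $2h(L_{T+h}-L_{t_0})$. By Theorem~\ref{t:ceiling}, $\limsup_TL_T/T\le-\log\rho$.
\end{proof}

A \emph{flat limit of risk $\epsilon$} is a window limit in which the economies are asymptotically diffuse and have risk at most $\epsilon$, and each $t_n$ is $h_n$-flat for some $h_n\to\infty$. A time shift of a flat limit is again a flat limit.

\begin{lemma}\label{l:approx}
As $\epsilon\to0$, we have $\sup_j(|K_j-K_g|+A_j)\to0$ uniformly over flat limits of risk $\epsilon$.
\end{lemma}

\begin{proof}
Suppose not. After shifting time, there are flat limits $X^i$ of risk $\epsilon_i\to0$ for which $|K^i_0-K_g|+A^i_0$ is bounded away from zero.

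\textbf{Step 1.} We obtain a deterministic two-class economy. For large $i$, apply Lemma~\ref{l:wealth} to the window sequence defining $X^i$, with $s=t_n-h_n$, $t=t_n+j$, and $\Gamma=1/\theta=e^\Lambda$. The second entry of the maximum tends to $-\infty$ in probability. Hence $a^i_j\le e^\Lambda(M+\bar WQ^i_j)$. Since $\EE Q_j^i\le3\epsilon_i$, the family $\{a^i_j\}_i$ is uniformly integrable for each $j$.

Along a subsequence, $X^i$ converges in finite-dimensional distributions to a process $X$. By a diagonal argument, $X$ is a window limit of economies whose risk tends to zero. It satisfies $|\log D_j|\le\Lambda$, so Lemma~\ref{l:det} applies. Uniform integrability gives $A_j^i\to a_{j-1}$. Hence Lemma~\ref{l:cond} passes to the limit:
\[
K_j=a_{j-1}+B_j,\qquad B_{j+1}=R_jB_j\ge0 .
\]
Together with the budget constraint, this gives $K_{j+1}=f(K_j)-c_j$.

\textbf{Step 2.} We show that $B_j\le K_g$. Let $\phi(x)=\alpha x^\alpha+(1-\delta)x$, which is increasing and equals $R(x)x$ for $x>0$. Since $K_j\ge B_j$, we have $B_{j+1}\le\phi(B_j)$. Thus $\sup_jB_j\le\phi(\sup_jB_j)$, which implies $\sup_jB_j\le K_g$.

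\textbf{Step 3.} We show that $K_j\le K_g$. By Lemma~\ref{l:det}, $K_j=B_j\le K_g$ for infinitely many negative $j$. If capital ever exceeds $K_g$, there is therefore a date with $K_j>\max\{K_{j-1},K_g\}$. At any such date, $a_{j-1}>0$ and $R_j<1$, so $c_j\le\beta^{1/\gamma}c_{j-1}$. Then
\[
K_{j+1}=f(K_j)-c_j>f(K_{j-1})-c_{j-1}=K_j ,
\]
and $j+1$ is such a date as well. By induction $c_j\to0$, which contradicts Lemma~\ref{l:det}.

\textbf{Step 4.} By Step 3, $R_j\ge1$ for all $j$, so $B_j$ is nondecreasing. Since $\log D_j$ is bounded, $R_j\to1$ and $K_j\to K_g$ as $j\to-\infty$. Since $B_j=K_j$ for infinitely many negative $j$, it follows that $B_j\ge K_g$ for all $j$. Hence $K_j=B_j=K_g$ and $a_j=0$ for all $j$. This contradicts the choice of $X^i$.
\end{proof}

To pass from approximate to exact convergence, we show that mean assets respond only weakly to prices near the golden rule. The reason is that spells of positive assets are rare and short.

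\begin{lemma}\label{l:savers}
Define $\chi>0$ by $1+3\chi=\beta^{-1/(2\gu)}$. There is an $\eta_1\in(0,1)$ with the following property. Suppose $\epsilon,\eta\le\eta_1$, capital lies in $[k_*,k^*]$ from date $t$ on, and prices are $\eta$-close to $K_g$ on $[t,t+h]$ with $h\ge1$. Then an optimal plan satisfies
\[
a_t>0\ \Longrightarrow\ m_t\le\big((1+3\chi)W_g\big)^{-\gamma_t}+C\beta^h .
\]
\end{lemma}

\begin{proof}
On $[t,t+h]$ we have $d_vW_v^{-\gamma_v}\le\lambda:=e^{C(\eta+\epsilon)}W_g^{-\gl}$. If $a_v=0$, then $c_v\ge W_v\ell_v$, so $\tilde m_v\le\lambda(1+|\ell_v^{-2\gu}-1|)$. If $a_v>0$, then $\tilde m_v=\beta\EE_v\tilde m_{v+1}$. In both cases,
\[
(\tilde m_v-\lambda)^+\le\lambda|\ell_v^{-2\gu}-1|+\beta\,\EE_v(\tilde m_{v+1}-\lambda)^+ .
\]
By iteration, $\EE_t\tilde m_{t+1}\le\lambda(1+\epsilon/(1-\beta))+C\beta^h$. On $\{a_t>0\}$, we obtain
\[
m_t\le\beta e^{C(\eta+\epsilon)}W_g^{-\gamma_t}+C\beta^h .
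\]
If $\eta_1$ is small, then $\beta e^{C(\eta+\epsilon)}\le\beta^{1/2}\le(1+3\chi)^{-\gamma_t}$.
\end{proof}

Reduce $\eta_1$ so that $2\eta_1\le\chi$ and $e^{-3\eta_1}(1+3\chi)\ge1+2\chi$, and assume from now on that $\epsilon\le\eta_1$. For the reference plan we may take $\eta=0$ and $h\to\infty$. Hence $c^\circ_t\ge(1+3\chi)W_g$ whenever $a^\circ_t>0$. If the current spell of positive assets has lasted $L\ge1$ periods at date $t$, summing the budget constraint over it gives $0<a^\circ_t\le W_g(Q_t-2\chi L)$. By Lemma~\ref{l:queue} and \eqref{eq:tv},
\begin{equation}\label{eq:refsmall}
\EE a^\circ_t\le3\epsilon W_g\qquad\text{and}\qquad d_{TV}(a^\circ_t,a^\circ_{t-1})\le\frac1{t+1}.
\end{equation}
Thus, in any window limit, the law of $a^\circ_j$ does not depend on $j$. We write $A^\circ\le3\epsilon W_g$ for its mean.

\begin{lemma}\label{l:track}
Consider a window limit of economies with risk at most $\epsilon$. Suppose its prices are $\eta$-close to $K_g$ on all of $\mathbb Z$, where $0\le\eta<\eta_1$. Then $|a_j-a^\circ_j|\le C\eta Q_j$ almost surely for all $j$.
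\end{lemma}

\begin{proof}
Along the window sequence, choose deflators that converge to those of the limit. For any $j$, $h$, and $\eta'\in(\eta,\eta_1)$, prices are $\eta'$-close to $K_g$ on $[t_n+j,t_n+j+h]$ when $n$ is large. Apply Lemmas~\ref{l:compare} and~\ref{l:savers}, and let $n\to\infty$, then $h\to\infty$, then $\eta'\downarrow\eta$. The limit satisfies
\begin{align}
a_v>0\ &\Longrightarrow\ c_v\ge(1+3\chi)W_g,\label{eq:lim1}\\
\tilde a_v>a_v^\circ\ &\Longrightarrow\ c^\circ_v\le e^{8\gu\eta}\,\tilde c_v.\label{eq:lim2}
\end{align}

Suppose $a_v>0$ for all $v\in(s,j]$, where $s<j$. By \eqref{eq:lim1} and the choice of $\eta_1$, we have $\tilde y_v-\tilde c_v\le e^{2\eta}W_g(\ell_v-1-2\chi)$ at these dates. Since $2\epsilon\le\chi$,
\[
0<\tilde a_j\le\tilde a_s+e^{2\eta}W_g\big(Q_j-\chi(j-s)\big).
\]
If this holds for every $s<j$, then $\tilde a_s\to\infty$ as $s\to-\infty$, which has probability zero by Fatou's lemma. So on $\{a_j>0\}$ we may let $s$ be the last date before $j$ with $a_s=0$. The display gives $j-s\le Q_j/\chi$. Since $\sum_{v=s+1}^j\ell_v\le Q_j+(1+\chi)(j-s)$, we obtain
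\begin{equation}\label{eq:spell}
\tilde a_j+\sum_{v=s+1}^j\tilde c_v=\sum_{v=s+1}^j\tilde y_v\le CQ_j .
\end{equation}

Let $\Delta_v=(\tilde a_v-a_v^\circ)^+$. The two budget constraints and \eqref{eq:lim2} give
\[
\Delta_v\le\Delta_{v-1}+C\eta(\tilde y_v+\tilde c_v).
\]
Since $\Delta_s=0$, summing and using \eqref{eq:spell} yields $\Delta_j\le C\eta Q_j$. This bound is trivial on $\{a_j=0\}$. Exchanging the roles of the two plans gives $(a_j^\circ-\tilde a_j)^+\le C\eta Q_j$. Finally, $|a_j-\tilde a_j|\le C\eta\tilde a_j\le C\eta Q_j$ by \eqref{eq:spell}.
\end{proof}

\begin{proposition}\label{p:rigid}
There is an $\epsilon_0\in(0,\epsilon_1]$ such that every flat limit of risk $\epsilon\le\epsilon_0$ satisfies $K_j=K_g$ and $a_j=a_j^\circ$ for all $j$.
\end{proposition}

\begin{proof}
Let $B^\circ=K_g-A^\circ$, and set
\[
x=\sup_j|B_j-B^\circ|\qquad\text{and}\qquad y=\sup_j|A_j-A^\circ| .
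\]
By Lemma~\ref{l:approx} and \eqref{eq:refsmall}, the points $(A_j,B_j)$ and $(A^\circ,B^\circ)$ lie in any prescribed neighborhood of $(0,K_g)$ once $\epsilon_0$ is small.

By Lemma~\ref{l:cond}, the numbers $d_j=B_{j+1}/B^\circ$ satisfy $d_j/d_{j-1}=R_j$. Also $|K_j-K_g|\le x+y$. Hence prices are $\eta$-close to $K_g$ on $\mathbb Z$, with $\eta=C(x+y)<\eta_1$. Taking expectations in Lemma~\ref{l:track} gives
\begin{equation}\label{eq:y}
y\le C\epsilon(x+y).
\end{equation}

Next, let $\Phi(A,B)=R(A+B)B$. Then $B_{j+1}=\Phi(A_j,B_j)$ and $B^\circ=\Phi(A^\circ,B^\circ)$. Moreover,
\[
\frac{\partial\Phi}{\partial B}(0,K_g)=1-(1-\alpha)\delta\in(0,1).
\]
For small $\epsilon_0$, the mean value theorem gives $x\le\big(1-(1-\alpha)\delta/2\big)x+Cy$, so $x\le Cy$. Then \eqref{eq:y} gives $y\le C\epsilon y$. If $C\epsilon_0<1$, we conclude that $x=y=0$. Hence $K_j=K_g$, and Lemma~\ref{l:track} with $\eta=0$ gives $a_j=a_j^\circ$.
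\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\epsilon_0$ from Proposition~\ref{p:rigid}, reduced so that $3\delta(1-\alpha)\epsilon_0<\alpha$. The economy is diffuse, so $\rho=1$. By Lemma~\ref{l:flat}, the set of $h$-flat dates has density one for each $h$. These sets decrease in $h$. By a diagonal argument, there is a set $\mathcal T$ of density one that contains, for each $h$, only finitely many dates that are not $h$-flat.

Every sequence of dates tending to infinity in $\mathcal T$ has a subsequence that yields a flat limit. By Proposition~\ref{p:rigid}, both $K_t$ and $K_{t+1}$ tend to $K_g$ along $\mathcal T$, and $a_t-a_t^\circ\to0$ in probability. Together with Proposition~\ref{p:ref}, this proves (1) and (2).

The equality in (3) follows from \eqref{eq:share} as in the proof of Theorem~\ref{t:limit}. The inequality follows from \eqref{eq:refsmall} and $W_g/K_g=\delta(1-\alpha)/\alpha$. In a stationary equilibrium, (1) and (2) would give $A(K_g)=K_g$, which contradicts (3).
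\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:grid}]
Since $\rho_n\ge1-p_n(\eta)$ for every $\eta$, we have $\rho_n\to1$. Choose $h_n\to\infty$ with $h_n\log\rho_n\to0$, and let $\mathcal T_n$ be the set of $h_n$-flat dates in the $n$th equilibrium. By Lemma~\ref{l:flat}, its lower density tends to one.

Take any $t_n\in\mathcal T_n$. Every subsequence has a further subsequence that yields a flat limit. Along it, Proposition~\ref{p:rigid} shows that $K^n_{t_n}$ and $K^n_{t_n+1}$ tend to $K_g$, and that $a^n_{t_n}$ converges in law to a variable with mean $A^\circ\le3\epsilon W_g$. Both claims follow, the second by \eqref{eq:share}.
\end{proof}

\end{document}
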